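\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\Rr}{\mathsf{R}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\pot}{\mathcal{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Threshold Saturation for\\ Many-user Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hsieh, Rush and Venkataramanan bounded the error rate of spatially coupled codes with approximate message passing (AMP) decoding, on the many-user Gaussian multiple access channel, in terms of the global minimizer of a potential function. Their proof invokes two substantial theorems: Maxwell saturation for coupled recursions, and state evolution for coupled AMP. We prove their result without invoking either. Saturation follows by comparing two Riemann sums along the running maximum of the fixed point. State evolution follows from a short conditioning argument based on the orthogonality principle. The constants are uniform in the coupling length, and exactly band-diagonal designs are covered.
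\end{abstract}

\section{Introduction}

When a large population of devices each has a few bits to send, the natural model is a multiple access channel in which the number of users grows with the code length \cite{polyanskiy,zadik}. In the Gaussian case, $L$ users send codewords $\bs c_1,\dots,\bs c_L\in\reals^n$ and the receiver sees
\[
\bs y=\sum_{\ell=1}^L\bs c_\ell+\bs w,\qquad \bs w\sim\mathcal N(\bs 0,\sigma^2\bs I),\quad \sigma^2>0 .
\]
The user density $\mu=L/n$, the payload and the energy per user stay fixed as $L\to\infty$. Performance is measured by the \emph{user error rate} (UER), the fraction of users whose message is decoded wrongly.

Hsieh, Rush and Venkataramanan \cite{hrv} analyzed spatially coupled Gaussian codes with approximate message passing (AMP) decoding for this channel. Their main result \cite[Thm.~2]{hrv} bounds the limiting UER using the global minimizer of a potential function of the uncoupled system. Their proof takes the bound on the coupled fixed point from \cite{yedla}, and the accuracy of state evolution from \cite{jm,rhv}. This paper gives short direct proofs of both steps.

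\subsection{Main Contributions and Structure of the Paper}

Section \ref{sec:model} sets up the code and the decoder. Section \ref{sec:uer} states the result as Theorem \ref{thm:main} and proves it from two lemmas.

Lemma \ref{lem:sat} is the saturation step. The potential difference between two points is the signed area between two curves. Along the running maximum of the fixed point, a Riemann sum for one curve becomes a Riemann sum for the other after one interchange of summation. No coupled potential, Hessian bound, modified recursion, continuum limit or unimodality of the fixed point is needed.

Lemma \ref{lem:se}, proved in the Appendix, is the state evolution step. For the Bayes denoiser, each new matrix--vector product has an explicit component that is asymptotically orthogonal to the past. The induction therefore needs no regression coefficients, Stein's lemma or reduction to an abstract AMP iteration.

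Apart from elementary probability, we use only the two standard derivative formulas in \eqref{eq:immse} and the usual bound on the norm of a Gaussian matrix.

\subsection{Related Works}

Threshold saturation was first proved for LDPC codes in \cite{kru11}. The standard short proof for scalar recursions is that of Yedla et al.\ \cite{yedla}. It passes to a one-sided recursion with a monotone fixed point, shifts that fixed point, and bounds the change in a coupled potential by a Taylor expansion. Barbier, Dia and Macris \cite{bdm} follow this plan for sparse superposition codes. For a unimodal fixed point, their ``saturated profile'' is essentially our running maximum.

Recovering the uncoupled potential by integrating along a monotone profile is an idea of Kudekar, Richardson and Urbanke \cite{kru15}; see \cite{djm} for a related continuum argument. The closest work to Lemma \ref{lem:sat} is Kasai's endpoint identity \cite[Sec.~3.1]{kasai}, which treats monotone subsolutions on the real line using the symmetry of the averaging operator. Lemma \ref{lem:sat} is a lattice counterpart with an explicit error term, and it applies directly to the finite chain.

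Gaussian conditioning for AMP is due to Bolthausen \cite{bolthausen} and to Bayati and Montanari \cite{bm}. It was extended to coupled designs in \cite{jm,rhv}, and explicit couplings with Gaussian vectors appear in \cite{liwei,reeves}. It is known that Bayes denoisers simplify the limiting covariances and make the latest iterate a sufficient statistic \cite{rv,takeuchi}. We use this structure inside the conditioning induction, which is what shortens it.

\emph{Notation}: We write $[k]=\{1,\dots,k\}$, and ${}^*$ denotes transpose. Information is in nats. Scalar functions act on sequences entrywise.

\section{Random linear coding and AMP decoding}\label{sec:model}

User $\ell$ sends $\bs c_\ell=\bs A_\ell\bs x_\ell$. The sections $\bs x_\ell\in\reals^B$ are independent copies of a finitely supported random vector $\bs X$ with $\expec\|\bs X\|^2=E$. Concatenating gives $\bs y=\bs A\bs x+\bs w$, where $\bs A$, $\bs x$, $\bs w$ are independent.

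\subsection{Spatially Coupled Coding Schemes}

Take integers $\omega\ge1$ and $\Lambda\ge2\omega-1$, and $\rho\in[0,1)$ (with $\rho=0$ if $\Lambda=1$). The $(\omega,\Lambda,\rho)$ base matrix has $\Rr=\Lambda+\omega-1$ rows, $\Cc=\Lambda$ columns, and entries
\[
W_{\sr\scc}=\begin{cases}(1-\rho)/\omega,&\scc\le\sr\le\scc+\omega-1,\\ \rho/(\Lambda-1),&\text{otherwise.}\end{cases}
\]
Every column sums to one, and every row meets the band. The matrix $\bs A$ is an $\Rr\times\Cc$ array of independent, equally sized blocks $\bs A_{\sr\scc}$. Each block has $N=n/\Rr$ rows and i.i.d.\ $\mathcal N(0,W_{\sr\scc}/N)$ entries. A column block holds $L/\Cc=\nu N$ users, where
\[
\nu=\vartheta\mu,\qquad \vartheta=1+\frac{\omega-1}{\Lambda}\in[1,2].
\]
On vectors, the subscripts $\sr,\scc$ select blocks and the subscript $\ell$ selects a section. Limits in $L$ keep $\mu$ and the base matrix fixed.

\subsection{AMP Decoding and State Evolution}

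Let $\bs S_\tau=\bs X+\sqrt\tau\bs Z$, with $\bs Z$ standard Gaussian and independent of $\bs X$. Put $\eta_\tau(\bs s)=\expec[\bs X\mid\bs S_\tau=\bs s]$, and let $P_e(\tau)$ be the error probability of the maximum a posteriori (MAP) estimate of $\bs X$ from $\bs S_\tau$. Define
\[
f(s)=\expec\|\bs X-\eta_{1/s}(\bs S_{1/s})\|^2,\qquad g(\psi)=g_\nu(\psi)=\frac1{\sigma^2+\nu\psi}.
\]
Thus $f$ is the function $\mathsf{mmse}$ of \cite{hrv}. State evolution starts from $\psi^0_\scc=E$ and reads
\begin{equation}\label{eq:se}
\gamma^t_\sr=\sum_\scc W_{\sr\scc}\psi^t_\scc,\qquad
\phi^t_\sr=\sigma^2+\nu\gamma^t_\sr,\qquad
\frac1{\tau^t_\scc}=\sum_\sr\frac{W_{\sr\scc}}{\phi^t_\sr},\qquad
\psi^{t+1}_\scc=f(1/\tau^t_\scc).
\end{equation}
The AMP decoder of \cite{hrv} starts from $\bs x^0=\bs 0$ and, in block form, computes
\begin{equation}\label{eq:amp}
\bs q^t_\sr=\bs y_\sr-\sum_\scc\bs A_{\sr\scc}\bs x^t_\scc+\frac{\nu\gamma^t_\sr}{\phi^{t-1}_\sr}\bs q^{t-1}_\sr,\qquad
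\bs s^t_\scc=\bs x^t_\scc+\tau^t_\scc\sum_\sr\frac{\bs A_{\sr\scc}^*\bs q^t_\sr}{\phi^t_\sr},\qquad
\bs x^{t+1}_\scc=\eta_{\tau^t_\scc}(\bs s^t_\scc).
\end{equation}
Here $\eta$ acts section by section, and terms with a negative time index are zero. For a user $\ell$ in block $\scc$, the hard decision $\hat{\bs x}^{t+1}_\ell$ is the MAP rule for noise variance $\tau^t_\scc$ applied to $\bs s^t_\ell$.

\section{Asymptotic UER achieved by AMP decoding}\label{sec:uer}

\subsection{Potential Function}

For $\psi\in[0,E]$ and $\tau=\sigma^2+\nu\psi$, define
\[
\pot_\nu(\psi)=I(\bs X;\bs S_\tau)+\frac1{2\nu}\Big[\ln\frac\tau{\sigma^2}-\frac{\nu\psi}\tau\Big],
\qquad \Mm(\nu)=\argmin_{\psi\in[0,E]}\pot_\nu(\psi).
\]
We use the following identities, from \cite[Thm.~2]{gsv} and \cite{pp} respectively:
\begin{equation}\label{eq:immse}
\frac{d}{ds}I(\bs X;\bs S_{1/s})=\frac{f(s)}2,\qquad
f'(s)=-\expec\operatorname{tr}\big[\operatorname{Cov}(\bs X\mid\bs S_{1/s})^2\big].
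\end{equation}
If $\bs X$ is constant, then $\tau^t_\scc=\sigma^2$ for $t\ge1$, no errors occur, and Theorem \ref{thm:main} below is trivial. So assume that $\bs X$ is not constant, and let $D$ be the largest norm in its support. Every posterior covariance is then nonzero and has trace at most $D^2$. Hence $-D^4\le f'<0$ and $0<f<E$ on $(0,\infty)$. Also $\eta_\tau$ is Lipschitz, because its Jacobian is the posterior covariance divided by $\tau$.

By \eqref{eq:immse}, $2\pot_\nu'(\psi)=|g'(\psi)|\,[\psi-f(g(\psi))]$. This is negative at $0$ and positive at $E$, so
\begin{equation}\label{eq:fp}
f(g(m))=m\quad\text{for every }m\in\Mm(\nu).
\end{equation}
Substituting $s=g(\psi)$ gives the area formula
\begin{equation}\label{eq:area}
2[\pot_\nu(b)-\pot_\nu(a)]=\int_{g(b)}^{g(a)}\big[g^{-1}(s)-f(s)\big]\,ds .
\end{equation}

It follows that $\tau(\nu):=\sigma^2+\nu\max\Mm(\nu)$ satisfies
\begin{equation}\label{eq:mono}
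\tau(\nu)\ge\tau(\mu)\quad\text{for }\nu>\mu .
\end{equation}
Indeed, suppose that $\tau(\nu)<\tau(\mu)$, so that both numbers lie in $[\sigma^2,\sigma^2+\mu E]$. Integrating over $[1/\tau(\mu),1/\tau(\nu)]$, minimality and \eqref{eq:area} give $\int(g_\mu^{-1}-f)\le0\le\int(g_\nu^{-1}-f)$. This is impossible, since $g_\nu^{-1}(s)=(1/s-\sigma^2)/\nu<g_\mu^{-1}(s)$ inside the interval.

\subsection{Spatially Coupled Gaussian Matrices}

\begin{theorem}[Threshold Saturation]\label{thm:main}
Fix $\mu$, $\sigma^2$ and the law of $\bs X$, and let $\bs A$ be built from an $(\omega,\Lambda,\rho)$ base matrix.

1) For each $\scc$, the sequence $\tau^t_\scc$ is non-increasing in $t$ and converges to a fixed-point value $\tau^{\mathrm{FP}}_\scc$.

2) For each $\epsilon>0$ there are $\omega_0<\infty$ and $\rho_0>0$ such that, whenever $\omega>\omega_0$, $\Lambda\ge2\omega-1$ and $0\le\rho<\rho_0$,
\begin{equation}\label{eq:main}
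\max_\scc\tau^{\mathrm{FP}}_\scc\le\overline\tau_\vartheta:=\sigma^2+\vartheta\mu\big(\max\Mm(\vartheta\mu)+\epsilon\big).
\end{equation}

3) Fix such a base matrix and $\delta>0$. Let $T$ be the first $t$ with $\max_\scc\tau^t_\scc\le\overline\tau_\vartheta+\delta$. Then, almost surely,
\begin{equation}\label{eq:uer}
\lim_{L\to\infty}\frac1L\sum_{\ell=1}^L\mathbf 1\{\hat{\bs x}^{T+1}_\ell\ne\bs x_\ell\}
=\frac1\Cc\sum_{\scc=1}^\Cc P_e(\tau^T_\scc)\le P_e(\overline\tau_\vartheta+\delta).
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Thm.~2]{hrv}, which also assumes $\Lambda>\Lambda_0$ and, in part 3, $\rho>0$. Note that $\omega_0$ and $\rho_0$ must serve all values of $\vartheta$ at once, although $\max\Mm(\vartheta\mu)$ can jump as $\vartheta$ varies. This uniformity does not follow from a saturation theorem for one fixed recursion. The two cases in the proof of part 2 are there only to supply it.
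\end{remark}

The first lemma concerns an arbitrary fixed point $(\psi,\gamma,\phi,\tau)$ of \eqref{eq:se}. Extend $\psi$ by zero to $\mathbb Z$, and put
\[
m=\max\Mm(\nu),\qquad p_\scc=\max\Big\{m,\ \max_{j\le\scc}\psi_j\Big\},\qquad P=p_\Lambda .
\]
The sequence $p$ is non-decreasing, equals $m$ for $\scc\le0$, and equals $P\le E$ for $\scc\ge\Lambda$. For sequences on $\mathbb Z$, define
\[
(\Hh p)_\sr=\frac1\omega\sum_{j=0}^{\omega-1}p_{\sr-j},\qquad
(\Hh^*u)_\scc=\frac1\omega\sum_{j=0}^{\omega-1}u_{\scc+j},\qquad
\Tt p=f\big(\Hh^*g(\Hh p)\big).
\]

\begin{lemma}[Potential Bound]\label{lem:sat}
With $K=D^4(\sigma^2+2\mu E)/\sigma^4$, we have
\begin{equation}\label{eq:gap}
p\le\Tt p+K\rho\qquad\text{and}\qquad
\pot_\nu(P)\le\min\pot_\nu+\frac{E/\omega+K\rho}{2\sigma^2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
A row of the base matrix has at most $\Lambda-1$ entries off the band, so
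\begin{equation}\label{eq:gamma}
\gamma_\sr\le(\Hh\psi)_\sr+\rho E .
\end{equation}
Since $g\le1/\sigma^2$ and $-\nu/\sigma^4\le g'<0$, for $\scc\in[\Lambda]$ we get
\[
1/\tau_\scc\ge(1-\rho)\big(\Hh^*g(\gamma)\big)_\scc\ge\big(\Hh^*g(\Hh\psi)\big)_\scc-\rho(\sigma^2+\nu E)/\sigma^4 .
\]
Applying $f$ gives $\psi\le\Tt\psi+K\rho$, which also holds trivially outside $[\Lambda]$. The map $\Tt$ preserves order and commutes with shifts, so $\Tt p$ is non-decreasing. Thus for $j\le\scc$,
\[
\psi_j\le(\Tt\psi)_j+K\rho\le(\Tt p)_j+K\rho\le(\Tt p)_\scc+K\rho .
\]
Also $m\le(\Tt p)_\scc$, by \eqref{eq:fp} and $p\ge m$. This proves the first inequality.

Now let $u=g(\Hh p)$ and $v=\Hh^*u$. Both sequences decrease from $g(m)$ to $g(P)$ in finitely many steps, a total drop of at most $1/\sigma^2$. On $[u_{\sr+1},u_\sr]$ we have $g^{-1}\le(\Hh p)_{\sr+1}\le(\Hh p)_\sr+E/\omega$. On $[v_{\scc+1},v_\scc]$ we have $f\ge f(v_\scc)\ge p_\scc-K\rho$. Therefore
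\[
\int_{g(P)}^{g(m)}g^{-1}-\frac{E}{\omega\sigma^2}
\ \le\ \sum_{\sr\in\mathbb Z}(\Hh p)_\sr(u_\sr-u_{\sr+1})
\ =\ \sum_{\scc\in\mathbb Z}p_\scc(v_\scc-v_{\scc+1})
\ \le\ \int_{g(P)}^{g(m)}f+\frac{K\rho}{\sigma^2},
\]
where the equality is an interchange of finite sums. By \eqref{eq:area}, this is the second inequality.
\end{IEEEproof}

\begin{lemma}[State Evolution]\label{lem:se}
Fix a base matrix and $t\ge0$. On an enlarged probability space there are, for each $L$, i.i.d.\ standard Gaussian vectors $\bs Z_1,\dots,\bs Z_L\in\reals^B$, independent of $\bs x$, with the following property. If $\bar{\bs s}^t_\ell=\bs x_\ell+\sqrt{\tau^t_\scc}\,\bs Z_\ell$ for $\ell$ in block $\scc$, then $\|\bs s^t-\bar{\bs s}^t\|^2/L\to0$ almost surely.
\end{lemma}

Lemma \ref{lem:se} is proved in the Appendix, using only part 1 of the theorem in the strict form shown next.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
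1) We have $\psi^1_\scc<E=\psi^0_\scc$ for all $\scc$. By \eqref{eq:se}, a strict decrease in every $\psi_\scc$ causes a strict decrease in every $\phi_\sr$, then in every $\tau_\scc$, and then again in every $\psi_\scc$. So all these sequences are positive and strictly decreasing. They converge, and by continuity the limits form a fixed point.

2) Apply Lemma \ref{lem:sat} to this fixed point. Each $\tau^{\mathrm{FP}}_\scc$ is a weighted harmonic mean of the $\phi_\sr$, so \eqref{eq:gamma} gives $\tau^{\mathrm{FP}}_\scc\le\sigma^2+\nu(P+\rho E)$. If the claim is false, there is therefore a sequence of base matrices with $\omega\to\infty$, $\rho\to0$ and $P+\rho E>m+\epsilon$. Pass to a subsequence on which $(\nu,m,P)\to(\nu_*,m_*,P_*)$. Then $P_*>m_*$. By \eqref{eq:gap} and the joint continuity of $\pot_\nu(\psi)$, we also have $P_*\in\Mm(\nu_*)$.

\emph{Case $\nu_*=\mu$.} By \eqref{eq:mono}, $\nu m\ge\mu\max\Mm(\mu)\ge\mu P_*$. In the limit $m_*\ge P_*$, a contradiction.

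\emph{Case $\nu_*>\mu$.} Now $\Lambda/\omega$ is bounded, so $\Lambda\le Jd$ for $d=\lceil\omega/2\rceil$ and a fixed integer $J$. We show that such a chain is too short for $p$ to climb from $m$ to $P$. Since $g$ is convex and $f$ is decreasing, Jensen's inequality gives $\Tt p\le f(g(\Hh^*\Hh p))$. Here $(\Hh^*\Hh p)_\scc$ is the average of $p_{\scc+i-j}$ over $0\le i,j<\omega$. For $\omega\ge3$, the number of pairs with $j-i\ge d$ is $(\omega-d)(\omega-d+1)/2\ge\omega^2/9$. Hence, by \eqref{eq:gap},
\[
p_\scc\le\Phi(p_{\scc-d}),\qquad\text{where}\quad
\Phi(x)=f\Big(g_\nu\Big(\frac{8P+x}9\Big)\Big)+K\rho .
\]
Iterating $J$ times from $\scc=\Lambda$ gives $P\le\Phi^J(m)$. In the limit, $P_*\le\Phi_*^J(m_*)$ with $\Phi_*(x)=f(g_{\nu_*}((8P_*+x)/9))$. But $\Phi_*$ is strictly increasing and fixes $P_*$ by \eqref{eq:fp}. So $m_*<P_*$ implies $\Phi_*^J(m_*)<P_*$, again a contradiction.

3) By parts 1 and 2, $T$ is finite. Take $\bar{\bs s}^T$ from Lemma \ref{lem:se}. By the law of large numbers, decisions based on $\bar{\bs s}^T$ have limiting error rate $\Cc^{-1}\sum_\scc P_e(\tau^T_\scc)$.

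Each of the $\Cc$ MAP rules maximizes finitely many affine functions with distinct gradients. So all of them are locally constant off a finite union $\mathcal D$ of hyperplanes. Fix $\kappa>0$. If $\bs s^T_\ell$ and $\bar{\bs s}^T_\ell$ lead to different decisions, then $\|\bs s^T_\ell-\bar{\bs s}^T_\ell\|>\kappa$ or $\operatorname{dist}(\bar{\bs s}^T_\ell,\mathcal D)\le\kappa$. The fraction of users of the first kind tends to zero by Lemma \ref{lem:se}. The fraction of the second kind tends to $\Cc^{-1}\sum_\scc\mathbb P(\operatorname{dist}(\bs S_{\tau^T_\scc},\mathcal D)\le\kappa)$, which vanishes as $\kappa\to0$. This proves the equality in \eqref{eq:uer}. The inequality holds because $P_e$ is non-decreasing: a decoder can always add noise to its input.
\end{IEEEproof}

\section{Conclusion}

The threshold saturation theorem of \cite{hrv} follows from a comparison of Riemann sums and the orthogonality principle. For band-diagonal designs, Lemma \ref{lem:sat} gives the explicit potential gap $E/(2\sigma^2\omega)$, which depends on the prior only through its energy. The uniform constants $\omega_0$ and $\rho_0$ come from compactness, and we have not estimated them.

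\appendix[Proof of Lemma \ref{lem:se}]

Write $\ip{\bs u}{\bs v}=\bs u^*\bs v/N$, and write $\bs u\simeq\bs v$ if $\ip{\bs u-\bs v}{\bs u-\bs v}\to0$. All limits are almost sure. We use three standard facts:
\begin{itemize}
\item averages of i.i.d.\ variables with finite fourth moment converge to their mean;
\item the projection of a standard Gaussian vector onto an independent subspace of bounded dimension is $\simeq\bs 0$;
\item the norms $\|\bs A_{\sr\scc}\|$ stay bounded, since an $N\times N'$ standard Gaussian matrix has norm above $\sqrt N+\sqrt{N'}+h$ with probability at most $e^{-h^2/2}$ \cite{ds}.
\end{itemize}
Each follows from a summable tail bound and the Borel--Cantelli lemma. So it does not matter how the systems for different $L$ are coupled.

\emph{Step 1: Splitting the iteration into blocks.} Put $\bs e^t_\scc=\bs x_\scc-\bs x^t_\scc$ and $\bs z^t_\sr=\bs q^t_\sr/\phi^t_\sr$, and define
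\begin{equation}\label{eq:ab}
\bs a^t_{\sr\scc}=\bs A_{\sr\scc}\bs e^t_\scc+\nu W_{\sr\scc}\psi^t_\scc\,\bs z^{t-1}_\sr,\qquad
\bs b^t_{\sr\scc}=\bs A_{\sr\scc}^*\bs z^t_\sr-\frac{W_{\sr\scc}}{\phi^t_\sr}\,\bs e^t_\scc .
\end{equation}
By \eqref{eq:se}, the iteration \eqref{eq:amp} becomes
\begin{equation}\label{eq:split}
\bs z^t_\sr=\frac1{\phi^t_\sr}\Big(\bs w_\sr+\sum_\scc\bs a^t_{\sr\scc}\Big),\qquad
\bs s^t_\scc=\bs x_\scc+\tau^t_\scc\sum_\sr\bs b^t_{\sr\scc},\qquad
\bs e^{t+1}_\scc=\bs x_\scc-\eta_{\tau^t_\scc}(\bs s^t_\scc).
\end{equation}
From now on we usually fix a block and drop the subscripts $\sr,\scc$; in particular $\bs A$ means $\bs A_{\sr\scc}$. Evaluating $\ip{\bs A\bs e^k}{\bs z^j}$ in two ways gives
\begin{equation}\label{eq:adj}
\ip{\bs a^k}{\bs z^j}-\nu W\psi^k\ip{\bs z^{k-1}}{\bs z^j}
=\ip{\bs e^k}{\bs b^j}+\frac W{\phi^j}\ip{\bs e^k}{\bs e^j}.
\end{equation}

\emph{Step 2: A Gaussian model.} Put $\theta^t=\psi^t/\psi^{t-1}$ and $\Delta^t=1/\phi^t-1/\phi^{t-1}$, with $\theta^0=0$ and $1/\phi^{-1}=0$. By part 1 of Theorem \ref{thm:main}, $0\le\theta^t<1$ and $\Delta^t>0$. Let $\bs\xi^t,\bs\zeta^t$ be standard Gaussian vectors, independent of each other, across blocks and times, and of $(\bs x,\bs w)$. Define
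\begin{equation}\label{eq:model}
\bar{\bs a}^t=\theta^t\bar{\bs a}^{t-1}+\sqrt{\nu W\psi^t(1-\theta^t)}\,\bs\xi^t,\qquad
\bar{\bs b}^t=\bar{\bs b}^{t-1}+\sqrt{W\Delta^t}\,\bs\zeta^t .
\end{equation}
Define $\bar{\bs z},\bar{\bs s},\bar{\bs e}$ from these by \eqref{eq:split}, with $\bar{\bs e}^0=\bs x$. The entries of $\bar{\bs b}^t$ have variance $W/\phi^t$, so $\bar{\bs s}^t_\scc-\bs x_\scc$ has i.i.d.\ $\mathcal N(0,\tau^t_\scc)$ entries. It therefore suffices to construct $\bs\xi,\bs\zeta$ so that $\bs a^t\simeq\bar{\bs a}^t$ and $\bs b^t\simeq\bar{\bs b}^t$ for every block and time.

Corresponding entries of $\bar{\bs a}^j$ and $\bar{\bs a}^k$ have covariance $\nu W\psi^{\max(j,k)}$. The law of large numbers gives
\begin{equation}\label{eq:m1}
\ip{\bar{\bs z}^j}{\bar{\bs z}^k}\to\frac1{\phi^{\min(j,k)}},\qquad
\ip{\bar{\bs a}^k}{\bar{\bs z}^j}\to\frac{\nu W\psi^{\max(j,k)}}{\phi^j}.
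\end{equation}

Next, consider one user in block $\scc$, with message $\bs X$, and let $k\ge1$. View that user's sections of the vectors $\bar{\bs b}^j_{\sr\scc}+(W_{\sr\scc}/\phi^j_\sr)\bs x_\scc$, for all $\sr$ and all $j<k$, as observations of $\bs X$. Their increments in $j$ have the form $\lambda\bs X+\sqrt\lambda\bs Z$, with independent noises and $\lambda=W_{\sr\scc}\Delta^j_\sr$. The likelihood of such an increment $\bs Y$ is proportional to $\exp(\bs X^*\bs Y-\lambda\|\bs X\|^2/2)$. So the sum of all the increments is a sufficient statistic, and this sum is the user's section of $\bar{\bs s}^{k-1}/\tau^{k-1}_\scc$.

Hence the user's section of $\bar{\bs e}^k$ is the error of the posterior mean given all these observations. It is orthogonal to the observations and to all estimates up to time $k$. Its mean square and its correlation with $\bs X$ are both $\psi^k$, which is also true for $k=0$. Since the block has $\nu N$ users,
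\begin{equation}\label{eq:m2}
\ip{\bar{\bs e}^j}{\bar{\bs e}^k}\to\nu\psi^{\max(j,k)},\qquad
\ip{\bar{\bs e}^k}{\bar{\bs b}^j}\to-\frac{\nu W\psi^k}{\phi^j}\quad(j<k).
\end{equation}
The limiting Gram matrices of the $\bar{\bs z}^j$ and of the $\bar{\bs e}^j$ are nonsingular, being covariance matrices of Brownian motion at distinct positive times.

\emph{Step 3: One new product.} Reveal the products in the order $\bs A\bs e^0,\bs A^*\bs z^0,\bs A\bs e^1,\bs A^*\bs z^1,\dots$, for all blocks at each stage. The \emph{history} consists of $\bs x$, $\bs w$, the products revealed so far, and the $\bs\xi,\bs\zeta$ constructed so far. By \eqref{eq:ab} and \eqref{eq:split}, each vector to be multiplied is a function of the history.

Let $\Ee$ and $\Zz$ be the spans of the $\bs e^j$ and the $\bs z^j$ already multiplied, and let $\Pi$ denote orthogonal projection. Orthogonal components of an i.i.d.\ Gaussian matrix are independent. By induction on the number of products, the blocks are therefore independent given the history, and $\Pi_\Zz^\perp\bs A\Pi_\Ee^\perp$ is distributed as if $\bs A$ were a fresh copy.

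Suppose that the next product is equivalent to revealing $\bs A\bs v$, where $\bs v$ is a function of the history, and that a vector $\bs\alpha$ satisfies
\begin{equation}\label{eq:hyp}
\bs\alpha-\bs A\bs v\in\Zz,\qquad \Pi_\Ee\bs v\simeq\bs 0,\qquad \Pi_\Zz\bs\alpha\simeq\bs 0,\qquad \ip{\bs v}{\bs v}\to\kappa .
\end{equation}
With $\bs v'=\Pi_\Ee^\perp\bs v$, we then have
\begin{equation}\label{eq:fresh}
\bs\alpha\simeq\Pi_\Zz^\perp\bs A\bs v\simeq\Pi_\Zz^\perp\bs A\bs v'
=\sqrt{W\ip{\bs v'}{\bs v'}}\;\Pi_\Zz^\perp\bs\xi\simeq\sqrt{W\kappa}\,\bs\xi .
\end{equation}
The equality defines $\bs\xi$, once its undetermined components are filled in with fresh Gaussian noise. This $\bs\xi$ is standard Gaussian, independent of the history and across blocks. It reveals nothing about $\bs A$ beyond $\bs A\bs v$, so it can be added to the history. The same argument applies to $\bs A^*$, with $\Ee$ and $\Zz$ exchanged.

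\emph{Step 4: Induction.} Assume that $\bs a^j\simeq\bar{\bs a}^j$ and $\bs b^j\simeq\bar{\bs b}^j$ for all blocks and all $j<t$. Since $\eta$ is Lipschitz, \eqref{eq:split} gives $\bs z^j\simeq\bar{\bs z}^j$ for $j<t$ and $\bs e^j\simeq\bar{\bs e}^j$ for $j\le t$. By Cauchy--Schwarz, \eqref{eq:m1} and \eqref{eq:m2} hold without bars for these vectors. As the limiting Gram matrices are nonsingular, a projection in \eqref{eq:hyp} is $\simeq\bs 0$ once the inner products with the spanning vectors tend to zero.

For the product $\bs A\bs e^t$, take
\[
\bs v=\bs e^t-\theta^t\bs e^{t-1},\qquad \bs\alpha=\bs a^t-\theta^t\bs a^{t-1}.
\]
Then $\bs\alpha-\bs A\bs v\in\Zz$ by \eqref{eq:ab}. By \eqref{eq:m2}, $\ip{\bs v}{\bs e^j}\to0$ for $j<t$, and $\ip{\bs v}{\bs v}\to\nu\psi^t(1-\theta^t)$. For $k=t$ and $j<t$, the right side of \eqref{eq:adj} tends to zero by \eqref{eq:m2}, so $\ip{\bs a^t}{\bs z^j}\to\nu W\psi^t/\phi^j$. By \eqref{eq:m1}, $\theta^t\ip{\bs a^{t-1}}{\bs z^j}$ has the same limit. Thus $\ip{\bs\alpha}{\bs z^j}\to0$, and \eqref{eq:hyp} holds. Taking $\bs\xi^t$ from \eqref{eq:fresh} gives $\bs a^t\simeq\bar{\bs a}^t$ in every block, and hence $\bs z^t\simeq\bar{\bs z}^t$.

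For the product $\bs A^*\bs z^t$, the space $\Ee$ now includes $\bs e^t$. Take
\[
\bs v=\bs z^t-\bs z^{t-1},\qquad \bs\alpha=\bs b^t-\bs b^{t-1}.
\]
Then $\bs\alpha-\bs A^*\bs v\in\Ee$ by \eqref{eq:ab}. By \eqref{eq:m1}, $\ip{\bs v}{\bs z^j}\to0$ for $j<t$, and $\ip{\bs v}{\bs v}\to\Delta^t$. For $k\le j\le t$, substituting \eqref{eq:m1} and the first limit of \eqref{eq:m2} into \eqref{eq:adj} gives
\[
\ip{\bs e^k}{\bs b^j}\to-\nu W\psi^k/\phi^{k-1}.
\]
The second limit of \eqref{eq:m2} shows that this also holds for $j=k-1$ (both sides are zero when $k=0$). The limit does not depend on $j$, so $\ip{\bs e^k}{\bs\alpha}\to0$ for all $k\le t$. The transposed form of \eqref{eq:fresh} now supplies $\bs\zeta^t$ with $\bs b^t\simeq\bar{\bs b}^t$. This completes the induction. \hfill\IEEEQED

\end{document}
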